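\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmk}[dfn]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf\large Characterization of quantum Markov semigroups\\ with a Lieb--Robinson light cone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We settle the problem of Wilming and Werner on the converse of the Lieb--Robinson theorem for dissipative spin systems. The usual commutator bound does not force the generator to be local, but together with the corresponding bound on correlations it does. On a chain, for generators of bounded one-site strength, the two bounds hold if and only if the Hamiltonian and the jump operators can be chosen exponentially localized. In every higher dimension this fails, and the optimal error of approximation by sums of Lindbladians of range $R$ is of order $R^{-2}$.
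\end{abstract}

\section{Introduction}
Wilming and Werner \cite{ww} proved a converse to the theorem of Lieb and Robinson \cite{lr}: a spin system with a $k$-body Hamiltonian obeys an exponential Lieb--Robinson bound only if its interaction can be chosen to decay exponentially. They posed the extension to dissipative Markovian evolution as an open problem. Such an evolution is a semigroup $T_t=e^{t\LL}$ whose generator is a \emph{Lindbladian} \cite{gks,lin},
\begin{equation}\label{lind}
\LL(a)=i[H,a]+\sum_j\Big(L_j^*aL_j-\tfrac12L_j^*L_ja-\tfrac12aL_j^*L_j\Big),\qquad H=H^*.
\end{equation}
The problem has two parts. One asks first whether $\LL$ is a sum of decaying terms, and then whether it is a sum of localized generators which are themselves of the form \eqref{lind}.

The second property is the hypothesis of the Lieb--Robinson bounds for open systems in \cite{pou,nvz,bk,rs,rww2}. For a converse theorem on unitary evolution in discrete time, see \cite{rww}. Piroli and Cirac \cite{pc} observed that a channel with a strict light cone for signals may still create distant correlations, and they singled out a factorization property which excludes this.

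Here we answer both parts, on boxes in $\Z^D$ and with constants independent of the box. The commutator bound alone is equivalent to the decay of the signalling rates of $\LL$, which allows long-range terms (Theorem \ref{signal} and Example \ref{field}). If the one-site strength of $\LL$ is bounded and the growth of correlations also has a light cone, then $\LL$ is a sum of terms which decay like $\exp(-c\,\diam^{1/D})$. The exponent $1/D$ is optimal, and it improves to $1$ for $k$-body jump operators. For $D=1$ we construct exponentially localized jump operators. For every $D\ge2$ we exhibit two-body generators of range one which admit none, and we show that $R^{-2}$ is the sharp rate of approximation by sums of Lindbladians of range $R$ (see Theorem \ref{main}).

The proof recovers the geometry of the noise space from the failure of the Leibniz rule for $\LL$ (Proposition \ref{noise}). On a chain the noise space is then split among the sites by a factorization theorem for positive matrices with exponential decay, which needs no spectral gap (Lemma \ref{factor}).

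\section{Notation and Preliminaries}
Let $\Lambda$ be a finite box in $\Z^D$, with the maximum norm $|x|$ and the associated distance $d$. Put $X_r=\{y\in\Lambda:d(y,X)\le r\}$ and $B_r(x)=\{x\}_r$. Every site carries the algebra $\A_x$ of $q\times q$ matrices. We write $\A_X=\bigotimes_{x\in X}\A_x\subseteq\A=\A_\Lambda$, and $\tau$ for the normalized trace.

The letters $C,c,v$ denote positive constants which may change from line to line. Since $\Lambda$ is finite, all our conditions are statements about constants. \emph{When we say that one condition implies another, we mean that the constants in the conclusion depend only on those in the hypothesis, on $D$ and $q$, and on $k$ where it occurs.}

Let $\WW_x$ be the set of the $q^2$ Weyl (clock and shift) unitaries at $x$. Each has a scalar $q$th power. A \emph{string} is a tensor product of Weyl unitaries, and the strings form an orthonormal basis of $L^2(\A,\tau)$. Set
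\[
\PP_x(a)=q^{-2}\sum_{u\in\WW_x}uau^*,\qquad \PP_X=\prod_{x\in X}\PP_x,\qquad \EE_X=\PP_{\Lambda\setminus X}.
\]
Thus $\EE_X$ fixes the strings supported in $X$ and annihilates the others.

For a finite dimensional Hilbert space $\kk$ we regard $L\in\A\otimes\kk$ as a column $(L_j)$, with $L^*M=\sum_jL_j^*M_j$ and $\|L\|^2=\|L^*L\|$. Elements of $\A$ and the maps above act entrywise. For $M$ in $\A$ or in $\A\otimes\kk$ we write
\[
M^{[x]}=M-\PP_xM,\qquad \delta_x(M)=\|M^{[x]}\|.
\]
Order $\Lambda$ lexicographically, and let $\mathcal S_x$ be the set of strings whose support has last site $x$. In the expansion of $M$ in strings, let $M_{x,r}$ collect those strings of $\mathcal S_x$ for which $B_r(x)$ is the smallest ball about $x$ containing the support. If $\tau(M)=0$, then $M=\sum_x\sum_{r\ge0}M_{x,r}$.

\begin{lem}\label{basic}
For $M$ as above the following hold.
\begin{description}
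\item[(i)] $M^{[x]}=q^{-2}\sum_{u\in\WW_x}[M,u]u^*$. Hence $\delta_x(M)\le\max_{u\in\WW_x}\|[M,u]\|$ and, for $y\neq x$,
\[\delta_y(M^{[x]})\le\max_{u\in\WW_x,\,w\in\WW_y}\|[[M,u],w]\|.\]
\item[(ii)] $\|M-\PP_YM\|\le\sum_{y\in Y}\delta_y(M)$, and $\|[M,b]\|\le2\|b\|\sum_{y\in Y}\delta_y(M)$ for $b\in\A_Y$.
\item[(iii)] $\|M_{x,0}\|\le\delta_x(M)$, and $\|M_{x,r}\|\le\sum_{|y-x|=r}\delta_y(M^{[x]})$ for $r\ge1$.
\end{description}
\end{lem}
\begin{proof}
Part (i) follows from the definition. The $\PP_x$ are commuting contractions, so (ii) follows by telescoping and from $[\PP_YM,b]=0$. For (iii), let $Y=\{y:|y-x|=r\}$. Then $M_{x,r}=\EE_{\{y\le x\}}\EE_{B_r(x)}(1-\PP_Y)M^{[x]}$ for $r\geq1$, and $M_{x,0}=\EE_{\{x\}}M^{[x]}$.
\end{proof}

The use of such averages to pass from double commutators to locality is taken from \cite{ww}.

\subsection{Lindbladians and Local Terms}
For $L,M\in\A\otimes\kk$ put
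\[
\DD(L,M)(a)=L^*aM-\tfrac12L^*Ma-\tfrac12aL^*M,\qquad \DD(L)=\DD(L,L).
\]
We have $\|\DD(L,M)\|_{cb}\le2\|L\|\|M\|$. A Lindbladian is a map $\LL=i[H,\cdot]+\DD(L)$, and we may and do take $\tau(H)=0$ and $\tau(L_j)=0$ \cite{gks}. We call $\kk$ the \emph{noise space}. The maps $T_t=e^{t\LL}$ are unital and completely positive, hence contractive. We say that $\LL$ is \emph{$k$-body} if each $L_j$ is a sum of operators acting on at most $k$ sites. This puts no condition on $H$.

For a linear map $\MM$ on $\A$ define
\[
\Gamma_\MM(a,b)=\MM(a^*b)-\MM(a^*)b-a^*\MM(b).
\]
We write $\Gamma=\Gamma_\LL$ and $\partial a=[L,a]$. Direct computation gives
\begin{equation}\label{gamma}
\Gamma(a,b)=(\partial a)^*\partial b .
\end{equation}

A \emph{term on $Z$} is a map $\MM=\MM_0\otimes\mathrm{id}$, where $\MM_0$ is a linear map on $\A_Z$ with $\MM_0(1)=0$. It need not be a Lindbladian. For example, $\DD(L,M)$ is a term on $Z$ if $L,M\in\A_Z\otimes\kk$. For a term on $Z$, $\Gamma_\MM(a,b)$ vanishes if $a$ or $b$ lies in $\A_{\Lambda\setminus Z}$. Hence by Lemma \ref{basic},
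\begin{equation}\label{gterm}
\|\Gamma_\MM(a,b)\|\le3\|\MM\|_{cb}\sum_{x,y\in Z}\delta_x(a)\delta_y(b).
\end{equation}

\begin{dfn}
Let $0<\alpha\le1$. A Lindbladian $\LL$ is \emph{$\alpha$-local} if $\LL=\sum_Z\LL_Z$, where $\LL_Z$ is a term on $Z$ and
\[
\max_x\sum_{Z\ni x}e^{c(\diam Z)^\alpha}\|\LL_Z\|_{cb}\le C.
\]
It has a \emph{local Lindblad form} if $\LL=\sum_{z\in\Lambda}\big(i[H_z,\cdot]+\DD(J_z)\big)$, where $H_z=H_z^*$, $\|H_z\|+\|J_z\|\le C$ and
\begin{equation}\label{tails}
\|H_z-\EE_{B_r(z)}H_z\|+\|J_z-\EE_{B_r(z)}J_z\|\le f(r),\qquad r\geq0,
\end{equation}
with $f(r)=Ce^{-cr}$.
\end{dfn}

We measure approximations in the interaction norm
\[
\|\MM\|_*=\inf\ \max_x\sum_{Z\ni x}|Z|\,\|\MM_Z\|_{cb},
\]
the infimum being over all decompositions of $\MM$ into terms $\MM_Z$ on $Z$. Let $\varepsilon_R(\LL)$ be the infimum of $\|\LL-\LL'\|_*$ over all sums $\LL'$ of Lindbladians whose Hamiltonian and jump operators are supported, for each summand, in one set of diameter at most $R$. No bound is imposed on the summands.

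\begin{lem}\label{trunc}
A local Lindblad form implies that $\LL$ is $1$-local and that $\varepsilon_R(\LL)\le Ce^{-cR}$. If \eqref{tails} holds instead with $f(r)=C(1+r)^{-\rho}$, $\rho>2D$, then $\varepsilon_{2R}(\LL)\le CR^{2D-\rho}$.
\end{lem}
\begin{proof}
Let $\LL_{z,r}$ be the Lindbladian formed from $\EE_{B_r(z)}H_z$ and $\EE_{B_r(z)}J_z$. For $s>r$ the map $\LL_{z,s}-\LL_{z,r}$ is a term on $B_s(z)$ of norm at most $Cf(r)$. Telescoping with $s=r+1$ gives $1$-locality in the exponential case. Telescoping with $s=2r$ gives
$\|\LL-\sum_z\LL_{z,R}\|_*\le C\sum_{m\ge0}(2^mR)^{2D}f(2^mR)$, and the remaining claims follow.
\end{proof}

\section{Semigroups with a light cone}
We consider the following conditions on $T_t=e^{t\LL}$. In all three, $a$ and $b$ have norm at most $1$.

\medskip\noindent{\bf Assumption A (Bounded one-site strength)} For $a\in\A_x$, $\|\LL(a)\|\le C$.

\medskip\noindent{\bf Assumption B (Light cone for signals)} For $0\le t\le1$, $|X|\le2$, $y\notin X$, $a\in\A_X$ and $b\in\A_y$,
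\[\|[T_t(a),b]\|\le Ce^{-c\,d(X,y)}.\]

\noindent{\bf Assumption C (Light cone for correlations)} For $0\le t\le1$, $x\ne y$, $a\in\A_x$ and $b\in\A_y$,
\[\|T_t(ab)-T_t(a)T_t(b)\|\le Ce^{-c|x-y|}.\]

\begin{rmk}
Assumption {\bf B} is a weak form of the Lieb--Robinson bound. In contrast with \cite{ww}, its right side is not required to vanish at $t=0$. Assumption {\bf C} is the approximate form of the factorization property in \cite{pc}. It is the estimate used to bound the correlations created from a product state \cite{pou}, and it is automatic for Hamiltonian evolution.
\end{rmk}

\subsection{Signalling Rates}
We first determine what the commutator bound alone says about the generator.

\begin{thm}\label{signal}
For a Lindbladian $\LL$ the following are equivalent.
\begin{description}
\item[(a)] For all $X$, $y\notin X$, $a\in\A_X$ and $b\in\A_y$,
\[\|[\LL(a),b]\|\le Ce^{-c\,d(X,y)}\|a\|\|b\|.\]
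\item[(b)] For all disjoint $X,Y$, all $a\in\A_X$, $b\in\A_Y$ and $t\ge0$,
\[\|[T_t(a),b]\|\le C(e^{vt}-1)\|a\|\|b\|\sum_{x\in X,\,y\in Y}e^{-c|x-y|}.\]
\end{description}
\end{thm}
\begin{proof}
Differentiating (b) at $t=0$ and summing over $x$ gives (a), with a smaller $c$.

Assume (a) and put $Q_{yz}=Ce^{-c|y-z|}$. Let $a\in\A_{\Lambda\setminus\{y\}}$, and list the sites other than $y$ as $z_1,z_2,\dots$ in order of nondecreasing distance from $y$. Then
\[a-\tau(a)=\sum_m\PP_{z_1}\cdots\PP_{z_{m-1}}a^{[z_m]}.\]
The $m$th summand has norm at most $\delta_{z_m}(a)$ and is supported in $\{z_m,z_{m+1},\dots\}$. Hence
\begin{equation}\label{leak}
\delta_y(\LL a)\le\sum_zQ_{yz}\delta_z(a),\qquad a\in\A_{\Lambda\setminus\{y\}}.
\end{equation}

For $\Sigma\subseteq\Lambda$ let $\LL^\Sigma$ be the restriction of $\EE_\Sigma\LL$ to $\A_\Sigma$. It generates the contractions $T^\Sigma_t=\lim_n(\EE_\Sigma T_{t/n})^n$ of $\A_\Sigma$. Fix $a\in\A_X$ with $\|a\|=1$, and put
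\[F_y(t)=\max_{X\subseteq\Sigma\subseteq\Lambda}\delta_y(T_t^\Sigma a)\le2.\]
Let $y\in\Sigma\setminus X$ and $\Sigma'=\Sigma\setminus\{y\}$. Duhamel's formula gives
\[
T^\Sigma_ta-T^{\Sigma'}_ta=\int_0^tT^\Sigma_{t-s}\,\EE_\Sigma(1-\PP_y)\LL\,T_s^{\Sigma'}a\,ds .
\]
Since $\delta_y(T_t^{\Sigma'}a)=0$, it follows from \eqref{leak} that, for every $y$,
\[F_y(t)\le2\cdot1_X(y)+2\int_0^t\sum_zQ_{yz}F_z(s)\,ds.\]
Iteration yields $F(t)\le2e^{2tQ}1_X$. With $v=2C\sum_{h\in\Z^D}e^{-c|h|/2}$ we have $((2Q)^n)_{yx}\le v^ne^{-c|x-y|/2}$, and therefore
\begin{equation}\label{spread}
\delta_y(T_ta)\le2\cdot1_X(y)+2(e^{vt}-1)\sum_{x\in X}e^{-c|x-y|/2}.
\end{equation}
Now (b) follows from Lemma \ref{basic} (ii).
\end{proof}

\begin{cor}\label{direct}
If $\LL$ is $1$-local, then the bound (b) holds, and $\|T_t(ab)-T_t(a)T_t(b)\|$ obeys a bound of the same form. In particular {\bf A}, {\bf B} and {\bf C} hold.
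\end{cor}
\begin{proof}
Assumption {\bf A} is clear. Only the terms meeting both $X$ and $y$ contribute to $[\LL(a),b]$, so (a) holds. By \eqref{gterm}, for all $a',b'\in\A$,
\[\|\Gamma(a',b')\|\le C\sum_{z,z'}e^{-c|z-z'|}\delta_z(a')\delta_{z'}(b').\]
Insert this and \eqref{spread} into
\[T_t(ab)-T_t(a)T_t(b)=\int_0^tT_{t-s}\,\Gamma\big(T_s(a)^*,T_s(b)\big)\,ds .\]
The sum over $z,z'$ is a convolution of three exponentials, and is bounded by an exponential of smaller rate.
\end{proof}

\begin{xmpl}\label{field}
Let $q=2$, and let $\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices. For a real positive semidefinite matrix $K$ indexed by $\Lambda\times\{1,2,3\}$, put
\[
\LL_K=-\tfrac12\sum K_{xi,yj}\,[\sigma_x^i,[\sigma_y^j,\cdot\,]].
\]
This is $\DD(L)$ for $L=\sum\sigma_x^i\otimes\ell_{xi}$, where the $\ell_{xi}$ are real vectors with Gram matrix $K$. It describes spins in a white noise magnetic field of covariance $K$. The map $\LL_K$ preserves every $\A_X$, so the left sides of (a) and (b) vanish whatever $K$ is.

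Take $K_{x3,y3}=1$ for all $x,y$, with the other entries zero. Then {\bf A} holds, but $\Gamma(\sigma^1_x,\sigma^1_y)=4\sigma^2_x\sigma^2_y$ for all $x\ne y$. By \eqref{gterm}, these generators are not $\alpha$-local uniformly in $\Lambda$, for any $\alpha$. So the commutator bound alone has no converse, even for sums of two-site terms. This is the continuous time analogue of the correlated channels in \cite{pc}.
\end{xmpl}

\subsection{Estimates on the Generator}
\begin{lem}\label{poly}
Under {\bf A}, $\delta_x(L)\le C$ for all $x$, and $\|\LL(a)\|\le C|X|^3\|a\|$ for $a\in\A_X$.
\end{lem}
\begin{proof}
For $u\in\WW_x$ we have $\|\partial u\|^2=\|\Gamma(u,u)\|\le C$, which bounds $\delta_x(L)$. Write $L=L'+L''$ with $L'=\PP_XL$. Then $\|L''\|\le C|X|$, and $L'$ commutes with $\A_X$. So for $a\in\A_X$,
\[
\LL(a)=\DD(L'')(a)+[G,a],\qquad G=iH+\tfrac12\big((L'')^*L'-(L')^*L''\big).
\]
Taking $a\in\WW_x$ with $x\in X$ gives $\delta_x(G)\le C|X|^2$. Lemma \ref{basic} (ii) then bounds $[G,a]$ for all $a\in\A_X$.
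\end{proof}

\begin{pro}\label{inf}
Under {\bf A}, {\bf B} and {\bf C}, for $x\neq y$ and $a\in\A_x$, $b\in\A_y$ of norm at most $1$,
\begin{equation}\label{rates}
\|[\LL(a),b]\|+\|\Gamma(a,b)\|\le Ce^{-c|x-y|}.
\end{equation}
\end{pro}
\begin{proof}
For $r\ge1$ let $g(r)$ be the maximum of $\|(1-\EE_{X_r})\LL a\|$ over $|X|\le2$ and $a\in\A_X$ with $\|a\|\le1$. For such $a$, apply Lemma \ref{poly} to $a$ and to $\EE_{X_r}\LL a$. This gives $\|T_s\LL a-\LL a\|\le2g(r)+Csr^{3D}$. Integrating,
\begin{equation}\label{taylor}
\|T_ta-a-t\LL a\|\le t\big(2g(r)+Ctr^{3D}\big).
\end{equation}
By {\bf B} and Lemma \ref{basic}, $\|(1-\EE_{X_r})T_ta\|\le Ce^{-cr}$ for $t\le1$. Use \eqref{taylor} with $2r$ in place of $r$, and apply $1-\EE_{X_r}$. We get
\[g(r)\le4g(2r)+Ctr^{3D}+Ct^{-1}e^{-cr}.\]
The choice $t=e^{-cr/2}$ gives $g(r)\le4g(2r)+Ce^{-cr}$ with new constants. Since $g$ vanishes for large $r$, iteration gives
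\[g(r)\le C\sum_{m\ge0}4^me^{-c2^mr}\le Ce^{-cr}.\]
This bounds the first term in \eqref{rates}.

Now let $r=|x-y|$ and $t=e^{-c_0r/2}$, where $c_0$ is the rate in {\bf C}. Applying \eqref{taylor} to $a$, $b$ and $ab$, we find
\[\|T_t(ab)-T_t(a)T_t(b)-t\,\Gamma(a^*,b)\|\le Cte^{-cr}.\]
Hence $\|\Gamma(a^*,b)\|\le Ct^{-1}e^{-c_0r}+Ce^{-cr}$, which bounds the second term.
\end{proof}

\section{Localization of the noise space}
In this section we assume {\bf A}, {\bf B} and {\bf C}, except in Lemma \ref{factor}. The first lemma turns the decay of $\Gamma$ into locality of the column $L$.

\begin{lem}\label{double}
For $x\ne y$, $u\in\WW_x$ and $w\in\WW_y$, we have $\|[\partial u,w]\|\le Ce^{-c|x-y|}$.
\end{lem}
\begin{proof}
Let $\gamma=Ce^{-c|x-y|}$ be the bound in \eqref{rates}, and put $g=\Gamma(u,u)$. The Leibniz rule applied to $uw=wu$ gives
\[w\,\partial u=(\partial u)w+u\,\partial w-(\partial w)u.\]
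Applied to $u^*u=1$, it gives $(\partial u)^*u=-u^*(\partial(u^*))^*$. Therefore
\[
(\partial u)^*w\,\partial u=gw-e,\qquad e=u^*\Gamma(u^*,w)+\Gamma(u,w)u,\qquad\|e\|\le2\gamma .
\]
For $\xi=[\partial u,w]$ it follows that
\[
0\le\xi^*\xi=g-w^*gw+w^*e+e^*w .
\]
In particular $w^*gw\le g+4\gamma$. Conjugate this inequality repeatedly by $w$. Since $w^q$ is a scalar, we obtain $g\le w^*gw+4(q-1)\gamma$. Hence $\xi^*\xi\le4q\gamma$.
\end{proof}

Expand $L=\sum_{W\ne1}W\otimes\ell_W$ in strings, with $\ell_W\in\kk$. Define $V_x:\ell^2(\mathcal S_x)\to\kk$ by sending the basis vector indexed by $W$ to $\ell_W$.

\begin{pro}\label{noise}
For all $x,y\in\Lambda$ and $r,s\ge0$ we have the following.
\begin{description}
\item[(i)] $\|L_{x,r}\|\le Ce^{-cr}$.
\item[(ii)] $\|V_x^*V_y\|\le Ce^{-c|x-y|}$.
\item[(iii)] $\|\DD(L_{x,r},L_{y,s})\|_{cb}\le C\exp\big(-c(r+s+|x-y|^\alpha)\big)$, where $\alpha=1/D$ in general and $\alpha=1$ if $\LL$ is $k$-body.
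\end{description}
\end{pro}
\begin{proof}
{\bf(i)} This follows from Lemmas \ref{basic}, \ref{poly} and \ref{double}. The same lemmas give
\begin{equation}\label{Ltail}
\|L^{[x]}\|\le C,\qquad\|L^{[x]}-\EE_{B_r(x)}L^{[x]}\|\le Ce^{-cr}.
\end{equation}

{\bf(ii)} For $M=\sum W\otimes m_W$ we have $\sum\|m_W\|^2=\tau(M^*M)\le\|M\|^2$. Let $V_{x,r}$ agree with $V_x$ on the strings supported in $B_r(x)$ and vanish on the others. Bounding operator norms by Hilbert--Schmidt norms, we get from \eqref{Ltail}
\[\|V_x\|\le C,\qquad\|V_x-V_{x,r}\|\le Ce^{-cr}.\]
Let $x\ne y$ and $r=\lfloor(|x-y|-1)/2\rfloor$, so that $B_r(x)$ and $B_r(y)$ are disjoint. By Lemma \ref{basic} (i) and \eqref{gamma},
\[(L^{[x]})^*L^{[y]}=q^{-4}\sum_{u\in\WW_x,\,w\in\WW_y}u\,\Gamma(u,w)\,w^*.\]
So by \eqref{rates} and \eqref{Ltail} the operator
\[
\big(\EE_{B_r(x)}L^{[x]}\big)^*\big(\EE_{B_r(y)}L^{[y]}\big)=\sum_{W,W'}\langle\ell_W,\ell_{W'}\rangle\,W^*W'
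\]
has norm at most $Ce^{-c|x-y|}$. Here $W$ runs over the strings in $B_r(x)$ which are nontrivial at $x$, and $W'$ over those in $B_r(y)$ which are nontrivial at $y$. The products $W^*W'$ are orthonormal, because the balls are disjoint. Hence $\sum|\langle\ell_W,\ell_{W'}\rangle|^2\le Ce^{-c|x-y|}$. This sum dominates $\|V_{x,r}^*V_{y,r}\|^2$, and (ii) follows.

{\bf(iii)} The number of strings occurring in any $L_{x,r}$ is at most $n_r=q^{2(2r+1)^D}$. In the $k$-body case we may take $n_r=C(1+r)^{kD}$. By (i) and (ii) respectively, the norm in question is at most
\[
Ce^{-c(r+s)}\qquad\text{and}\qquad Cn_rn_se^{-c|x-y|}.
\]
In the $k$-body case take the geometric mean. In general, use the second bound if $r+s\le\kappa|x-y|^{1/D}$, and the first bound otherwise. Here $\kappa>0$ is chosen so small that $n_rn_s\le Ce^{c|x-y|/2}$ in the former case.
\end{proof}

The next lemma says that a positive block matrix on an interval of $\Z$ with exponential off-diagonal decay has the form $B^*B$, where $B$ also decays exponentially. Take $B_{zx}=\Pi_zV_x$ below.

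\begin{lem}\label{factor}
Let $V_1,\dots,V_N$ be operators from Hilbert spaces into $\kk$ with $\|V_x^*V_y\|\le C_0e^{-\mu|x-y|}$, and let $0<\nu<\mu$. Then there are mutually orthogonal projections $\Pi_1,\dots,\Pi_N$ on $\kk$, with sum $1$, such that
\[\|\Pi_zV_x\|\le Ce^{-\nu|x-z|}.\]
The constant $C$ depends only on $C_0$, $\mu$ and $\nu$.
\end{lem}
\begin{proof}
Put
\[S=\sum_ye^{2\nu y}\,V_yV_y^*.\]
Let $\Pi_z$ be the spectral projection of $S$ for $[e^{2\nu z},e^{2\nu(z+1)})$, with the first interval extended down to $0$ and the last one up to $\infty$. If $z>x$, then $\Pi_z\le e^{-2\nu z}S$, and so
\[
\|\Pi_zV_x\|^2\le e^{-2\nu z}\sum_ye^{2\nu y}\|V_y^*V_x\|^2\le C_0^2\,e^{-2\nu(z-x)}\sum_{n\in\Z}e^{2\nu n-2\mu|n|}.
\]
If $z<x$, we use $V_xV_x^*\le e^{-2\nu x}S$ to get
\[
\|\Pi_zV_x\|^2\le e^{-2\nu x}\|\Pi_zS\Pi_z\|\le e^{2\nu}e^{-2\nu(x-z)}.
\]
Finally, $\|\Pi_xV_x\|^2\le C_0$.
\end{proof}

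\begin{rmk}
For matrices with a bounded inverse, decay of factorizations is studied in \cite{ksw}. We cannot assume a bounded inverse, since $(V_x^*V_y)$ may well be singular. The operator $(2\nu)^{-1}\log S$ acts as a position operator on the noise space. This parallels the use of the compressed position operator to construct Wannier functions for gapped one-dimensional systems \cite{kiv,nn}.
\end{rmk}

\section{Local Lindblad Forms and Equivalence}
We can now state the main result.

\begin{thm}\label{main}
\begin{description}
\item[(i)] Assumptions {\bf A}, {\bf B} and {\bf C} imply that $\LL$ is $(1/D)$-local. If $D=1$ or $\LL$ is $k$-body, they hold if and only if $\LL$ is $1$-local.
\item[(ii)] If $D=1$, they hold if and only if $\LL$ has a local Lindblad form. In that case $\varepsilon_R(\LL)\le Ce^{-cR}$.
\item[(iii)] In every dimension they imply $\varepsilon_R(\LL)\le CR^{-2}$ for all $R\ge1$.
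\item[(iv)] For each $D\ge2$ there is a bounded real positive semidefinite matrix $K$ on $\Z^D\times\{1,2,3\}$, with $K_{xi,yj}=0$ for $|x-y|>1$, such that on $\Lambda=[-N,N]^D$
\[\varepsilon_R(\LL_K)\ge cR^{-2}\qquad\text{whenever }R\geq1\text{ and }N\ge CR.\]
For $D\ge3$ the matrix $K$ is translation invariant.
\item[(v)] For $D\ge2$, the exponent $1/D$ in (i) cannot be increased.
\end{description}
\end{thm}

The generators in (iv) are $1$-local uniformly in $N$, so they satisfy all the bounds of Corollary \ref{direct}. By Lemma \ref{trunc} they have no local Lindblad form with constants independent of $N$. This remains so even if the tails \eqref{tails} are allowed to decay like $r^{-\rho}$ with $\rho>2D+2$.

We prove (i) and (ii) here, and the other parts in the three subsections below.

\begin{proof}[Proof of (i)]
Let $\alpha$ be as in Proposition \ref{noise}. We have
\begin{equation}\label{expand}
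\DD(L)=\sum_{x,r,y,s}\DD(L_{x,r},L_{y,s}).
\end{equation}
The summand is a term on $B_r(x)\cup B_s(y)$, a set of diameter at most $2r+2s+|x-y|$. This set contains a given site $z$ only if $|x-z|\le r$ or $|y-z|\le s$. So Proposition \ref{noise} (iii) shows that $\DD(L)$ is $\alpha$-local.

Next, $i[H,\cdot]=\LL-\DD(L)$. Combining the last conclusion with {\bf A} and \eqref{rates}, we get for $u\in\WW_x$, $w\in\WW_y$ and $x\ne y$
\[\|[H,u]\|\le C,\qquad\|[[H,u],w]\|\le Ce^{-c|x-y|^\alpha}.\]
By Lemma \ref{basic},
\begin{equation}\label{ham}
H=\sum_{x,r}H_{x,r},\qquad H_{x,r}=H_{x,r}^*\in\A_{B_r(x)},\qquad\|H_{x,r}\|\le Ce^{-cr^\alpha}.
\end{equation}
Thus $\LL$ is $\alpha$-local. The converse for $\alpha=1$ is Corollary \ref{direct}.
\end{proof}

\begin{proof}[Proof of (ii)]
Assume {\bf A}, {\bf B} and {\bf C}. Apply Lemma \ref{factor} to the operators $V_x$ of Proposition \ref{noise}, and put
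\[J_z=(1\otimes\Pi_z)L,\qquad H_z=\sum_rH_{z,r}.\]
Since $\sum_z\Pi_z=1$, we have $\DD(L)=\sum_z\DD(J_z)$. For $W\in\mathcal S_x$ we have $\|\Pi_z\ell_W\|\le Ce^{-c|x-z|}$. Hence
\[
\|(1\otimes\Pi_z)L_{x,r}\|\le C\min\big\{e^{-cr},\ q^{4r+2}e^{-c|x-z|}\big\}\le Ce^{-c'(r+|x-z|)}
\]
for some $c'>0$, by a weighted geometric mean. The column on the left is supported in $B_{r+|x-z|}(z)$. Summing over $x$ and $r$ shows that $J_z$ is bounded and has exponential tails. The same is true of $H_z$ by \eqref{ham}. So $\LL$ has a local Lindblad form. The converse and the bound on $\varepsilon_R$ follow from Lemma \ref{trunc} and Corollary \ref{direct}.
\end{proof}

\subsection{Approximation by Lindbladians of Finite Range}
We use a quadratic partition of unity, as in the IMS localization formula \cite{cfks}. The same device gives $O(R^{-2})$ bounds for sums of squares of trigonometric polynomials \cite{br}.

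For $R\ge1$ let $\chi_R$ be the function $\prod_i(1-|x_i|/R)_+$, normalized in $\ell^2(\Z^D)$. Put $\theta_R(h)=\sum_x\chi_R(x)\chi_R(x+h)$. The normalizing factor is of order $R^{-D/2}$, so a unit translation moves $\chi_R$ by at most $C/R$ in $\ell^2$. Therefore
\begin{equation}\label{tent}
0\le1-\theta_R(h)=\tfrac12\|\chi_R(\cdot+h)-\chi_R\|_2^2\le C|h|^2R^{-2}.
\end{equation}

\begin{proof}[Proof of (iii)]
For $z\in\Z^D$ put $J_z=\sum_x\sum_{r\le R}\chi_R(x-z)L_{x,r}$, and let
\[\LL'=\sum_x\sum_{r\le R}i[H_{x,r},\cdot]+\sum_z\DD(J_z).\]
Each summand is a Lindbladian on a set of diameter at most $4R$. By \eqref{expand},
\[
\DD(L)-\sum_z\DD(J_z)=\sum_{x,r,y,s}\big(1-\theta_R(x-y)1_{\{r,s\le R\}}\big)\DD(L_{x,r},L_{y,s}).
\]
By \eqref{tent} the coefficient lies between $0$ and $C(r+s+|x-y|)^2R^{-2}$. Proposition \ref{noise} (iii) absorbs this polynomial factor, and also the factor $|Z|$ in $\|\cdot\|_*$. The omitted Hamiltonian terms are handled in the same way by \eqref{ham}. Thus $\varepsilon_{4R}(\LL)\le CR^{-2}$. Since $\varepsilon_R$ is nonincreasing and $\varepsilon_1(\LL)\le\|\LL\|_*\le C$, this proves (iii).
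\end{proof}

\subsection{Obstructions in Higher Dimensions}
Here $q=2$. The approximants $\LL'$ are arbitrary sums of short-range Lindbladians, so we need a way to extract a covariance matrix from any of them.

\begin{lem}\label{cov}
There is a linear map $\MM\mapsto G(\MM)$, from linear maps on $\A$ to matrices indexed by $\Lambda\times\{1,2,3\}$, with the following properties.
\begin{description}
\item[(i)] $G(\MM)\ge0$ if $\MM$ is a Lindbladian, and $G(\LL_K)=K$.
\item[(ii)] If $\MM$ is a term on $Z$, then $G(\MM)_{xi,yj}=0$ unless $x,y\in Z$.
\item[(iii)] If $\MM(1)=0$, the absolute row and column sums of $G(\MM)$, and hence its operator norm, are at most $6\|\MM\|_*$.
\end{description}
\end{lem}
\begin{proof}
Let $e_{im}=1$ for $m\ne i$ and $e_{ii}=-1$, and set
\[
G(\MM)_{xi,yj}=\frac1{16}\sum_{m,n}e_{im}e_{jn}\,\tau\big(\sigma_x^i\sigma_x^m\,\Gamma_\MM(\sigma_x^m,\sigma_y^n)\,\sigma_y^n\sigma_y^j\big).
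\]
Property (ii) follows from \eqref{gterm}. The entries are at most $\frac{27}{16}\|\MM\|_{cb}$ in modulus, which together with (ii) gives (iii).

If $\MM$ is a Lindbladian with column $L$, then by \eqref{gamma} the entry equals $\tau((L^{xi})^*L^{yj})$, where
\[L^{xi}=\tfrac14\sum_me_{im}[L,\sigma_x^m]\sigma_x^m\sigma_x^i.\]
So $G(\MM)\geq0$. Now $[\sigma^l,\sigma^m]\sigma^m=2\sigma^l$ for $l\ne m$. For $\MM=\LL_K$ this gives $L^{xi}=1\otimes\ell_{xi}$, and hence $G(\LL_K)=K$.
\end{proof}

Thus for each $\LL'$ in the definition of $\varepsilon_R$ we have $G(\LL')=\sum_ZG_Z$, where $G_Z\ge0$ is supported on a set $Z$ of diameter at most $R$.

\begin{proof}[Proof of (iv) for $D=2$]
We use the fact that local and global positivity differ on a long cycle, which is familiar from matrix completion \cite{gjsw}. For $m\ge1$ the square $O_m=\{x:|x|=m\}$ is a cycle of $n=8m$ sites. For $x,y\in O_m$ put
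\[K_{x3,x3}=2\cos(\pi/n),\qquad K_{x3,y3}=-1\quad\text{if $x,y$ are consecutive},\]
except that the sign is reversed for the pair $(m,0),(m,-1)$. All other entries of $K$ are zero. The block on $O_m$ has eigenvalues $2\cos(\pi/n)-2\cos((2j+1)\pi/n)$, so $K\ge0$.

Take $m=R+1\le N$. Let $U_+$ consist of the $x\in O_m$ with $x_1>0$ and $x_2\ge0$, and $U_-$ of those with $x_1>0$ and $x_2<0$. Put $s_{xy}=-1$ if one of $x,y$ lies in $U_+$ and the other in $U_-$, and $s_{xy}=1$ otherwise. Define
\[\phi(G)=\sum_{x,y\in O_m}s_{xy}G_{x3,y3}.\]
If a set $Z$ of diameter at most $R$ meets both $U_+$ and $U_-$, then it contains a point with $x_1=m$, and so $Z\cap O_m\subseteq U_+\cup U_-$. Hence for every $Z$ of diameter at most $R$ there are signs $s_x$ with $s_{xy}=s_xs_y$ on $Z\cap O_m$. It follows that $\phi(G(\LL'))\ge0$. On the other hand,
\[\phi(K)=2n\cos(\pi/n)-2n\le-4/n.\]
Lemma \ref{cov} (iii) gives $4/n\le6n\|\LL_K-\LL'\|_*$. Since $n=8(R+1)$, the claim follows.
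\end{proof}

\begin{proof}[Proof of (iv) for $D\ge3$]
We use the positive biquadratic form of Choi and Lam \cite{choi,cl}, which is not a sum of squares. Indices are taken modulo $3$. For $s\in\mathbb C^3$ put
\[\mathcal C(s)=\operatorname{diag}\big(2|s_i|^2+|s_{i+1}|^2\big)-ss^*.\]
If no $s_i$ vanishes, then $\mathcal C(s)\geq0$ is equivalent to $\sum_i(2+t_i)^{-1}\le1$, where $t_i=|s_{i+1}/s_i|^2$. As $t_1t_2t_3=1$, this reduces to $t_1t_2+t_2t_3+t_3t_1\ge3$, which is the arithmetic-geometric mean inequality. By continuity $\mathcal C(s)\ge0$ for all $s$.

Let $K$ be the translation invariant matrix with symbol
\[\widehat K(p)=\sum_hK_{h,0}\,e^{-ip\cdot h}=\mathcal C(e^{ip_1}-1,\,e^{ip_2}-1,\,e^{ip_3}-1).\]
It is real, positive semidefinite and of range one. From now on $p\in\mathbb R^3$, the other coordinates being zero. We have $\|\widehat K(p)\|\le C|p|^2$ and $\widehat K(p)=\mathcal C(p)+O(|p|^3)$.

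Let $0<\eta<1$. Suppose that $N\ge R/\eta^2$ and $\|\LL_K-\LL'\|_*\le\eta^4R^{-2}$. We show that this is impossible for small $\eta$. All implied constants depend only on $D$.

Define isometries $F_p:\mathbb C^3\to\ell^2(\Lambda;\mathbb C^3)$ by $(F_p\xi)(x)=\chi_N(x)e^{ip\cdot x}\xi$. By \eqref{tent}, $F_p^*KF_p=\widehat K(p)+O(N^{-2})$. Choose a point $x_Z$ in each $Z$, and let $\Phi(p)$ be the column of the operators $e^{-ip\cdot x_Z}G_Z^{1/2}F_p$. This is a trigonometric polynomial with frequencies in $[-R,R]^3$. By Lemma \ref{cov}, uniformly in $p$,
\[\Phi(p)^*\Phi(p)=F_p^*G(\LL')F_p=\widehat K(p)+O(\eta^4R^{-2}).\]
So $\Psi(s)=R\,\Phi(s/R)$ has frequencies in $[-1,1]^3$, and $\|\Psi(s)\|\le C(|s|+\eta^2)$ for all $s\in\mathbb R^3$. Fix a Schwartz function $\varphi$ whose Fourier transform is $1$ on $[-1,1]^3$. Then $\Psi=\Psi*\varphi$, so the second derivatives of $\Psi$ are bounded by a constant on $|s|\le1$. Put $\lambda_j=\partial_j\Psi(0)$. For $|s|\le1$, Taylor's formula gives
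\[\eta^{-1}\Psi(\eta s)=\sum_js_j\lambda_j+O(\eta).\]
Moreover $\eta^{-2}\Psi(\eta s)^*\Psi(\eta s)=\mathcal C(s)+O(\eta)$. Consequently
\[\sum_{j,m}s_js_m\,\lambda_j^*\lambda_m=\mathcal C(s)+O(\eta),\qquad s\in\mathbb R^3,\ |s|\le1.\]

Let $v_{ji}$ be the $i$th column of $\lambda_j$, and compare the coefficients of these two quadratic polynomials. The diagonal entries give
\[\|v_{ii}\|^2=1+O(\eta),\qquad\|v_{i+1,i}\|^2=1+O(\eta),\qquad\|v_{i-1,i}\|^2=O(\eta).\]
For $i\ne l$, the coefficient of $s_is_l$ in the $(i,l)$ entry gives
\[\langle v_{ii},v_{ll}\rangle+\langle v_{li},v_{il}\rangle=-1+O(\eta).\]
One of $v_{li},v_{il}$ has norm $O(\sqrt\eta)$. Hence
\[\|v_{11}+v_{22}+v_{33}\|^2=3-6+O(\sqrt\eta),\]
which is impossible for small $\eta$. Fixing such an $\eta$ proves (iv).
\end{proof}

\subsection{Optimality of the Decay Exponent}
The example rests on the fact that the flip of two large systems is nearly invisible to product observables, as in quantum data hiding \cite{ew}.

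\begin{proof}[Proof of (v)]
Let $q=2$ and $r\geq1$, and put $m=r^D$, $n=2^m$ and $\gamma=e^{-r}$. Let $U$ be a cube of $m$ sites, and let $U'$ be its translate by $m+r$ along an axis. Distances from $U$ to $U'$ lie between $m$ and $3m$. Let $W$ run over the $n^2$ self-adjoint Pauli strings on $U$, and let $W'$ be the copy of $W$ on $U'$. Consider the Lindbladian
\[
\LL=-\frac{\gamma}{2n^2}\sum_W[W+W',[W+W',\cdot\,]]=\LL_0+\gamma\mathcal N,
\]
where
\[
\LL_0=\gamma(\PP_U-1)+\gamma(\PP_{U'}-1),\qquad\mathcal N=-n^{-2}\sum_W[W,[W',\cdot\,]].
\]
We have $\|\LL\|\le8\gamma$, so {\bf A} holds. The map $\mathcal N$ annihilates $\A_{\Lambda\setminus U}$ and $\A_{\Lambda\setminus U'}$, and these algebras are invariant under $T_t$.

The commutator in {\bf B} therefore vanishes unless one of the cubes contains $y$ and meets $X$. In that case $d(X,y)\le r$ and the commutator has norm at most $16e^{-r}$. In the same way, {\bf C} holds unless $x$ and $y$ lie in different cubes. For that case let $F$ be the flip of $U$ and $U'$. Since $n^{-2}\sum WW'=F/n$, expanding
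\[\mathcal N(ab)=-n^{-2}\sum_W[W,a][W',b]\]
gives $\|\mathcal N(ab)\|\le4\|a\|\|b\|/n$ for all $a\in\A_U$, $b\in\A_{U'}$. On $\A_U$ and on $\A_{U'}$ the map $T_t$ agrees with $e^{t\LL_0}$, and $e^{t\LL_0}(ab)=e^{t\LL_0}(a)e^{t\LL_0}(b)$. So Duhamel's formula bounds the left side of {\bf C} by $4\cdot2^{-m}\le4e^{-|x-y|/5}$. Thus {\bf A}, {\bf B} and {\bf C} hold uniformly in $r$.

For a map $\MM$ let $\MM^Y$ be the restriction of $\EE_Y\MM$ to $\A_Y$, and put
\[\Theta(\MM)=\MM^{U\cup U'}-\MM^U\otimes\mathrm{id}-\mathrm{id}\otimes\MM^{U'}.\]
Then $\|\Theta(\MM)\|\le3\|\MM\|_{cb}$, and $\Theta$ annihilates every term on a set which misses $U$ or $U'$. Also $\Theta(\LL)(F)=\gamma\mathcal N(F)=2\gamma(F-1/n)$, which has norm at least $\gamma$. So in any decomposition of $\LL$, the terms meeting both cubes have total norm at least $\gamma/3$. Summing over the sites of $U$, we get
\[
\max_x\sum_{Z\ni x}e^{c(\diam Z)^\alpha}\|\LL_Z\|_{cb}\ge\frac{\exp(cr^{D\alpha}-r)}{3r^D}.
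\]
For $\alpha>1/D$ and any $c>0$, this is unbounded as $r\to\infty$.
\end{proof}

\begin{rmk}
On a chain, Theorem \ref{main} (ii) shows that the two light cones force a local microscopic model. The Hudson--Parthasarathy dilation \cite{hp} of $T_t$ has an independent field at each site $z$, with multiplicity space $\Pi_z\kk$, coupled to the spins through the localized column $J_z$. The ends of the chain matter here. The cycle used for $D=2$, taken on its own, shows that (ii) fails for periodic boundary conditions.
\end{rmk}

\begin{rmk}
Neither {\bf A} nor {\bf C} can be dropped from Theorem \ref{main} (i). Arbitrarily strong on-site fields satisfy {\bf B} and {\bf C}, and Example \ref{field} satisfies {\bf A} and {\bf B}. If the bounds in {\bf B} and {\bf C} carry a factor $t$, then \eqref{rates} follows by differentiation, and {\bf B} is needed only for $|X|=1$.
\end{rmk}

\begin{rmk}
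We have treated only exponential light cones, whereas the Hamiltonian theorem of \cite{ww} covers other decay profiles as well. We also do not know whether a translation invariant example as in (iv), with some lower bound excluding a local Lindblad form, exists for $D=2$.
\end{rmk}

\end{document}
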